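# A short proof of Winter's generator formula for the Minkowski content of self-similar sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter proved that the average Minkowski content of a self-similar set of dimension $D<d$ in $\mathbb R^d$, satisfying the open set condition, is given by an integral over the generator of a suitable open set. We prove this from three short lemmas. The proof uses no renewal theorem and no power-saving boundary estimate, and it constructs the open set from scratch. We also recover Winter's characterization of the open sets for which the formula holds, his formula for tilings, and Minkowski measurability in the nonlattice case.

## 1. Introduction

### The theorem

Let $S_1,\dots,S_N$, $N\ge2$, be similarities of $\mathbb R^d$ with ratios $r_i\in(0,1)$. Write $\mathbf SA=\bigcup_iS_iA$, and let $F$ be the nonempty compact set with $\mathbf SF=F$.

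A nonempty bounded open set $O$ is *feasible* if the sets $S_iO$ are pairwise disjoint subsets of $O$. It is *strong* if it also meets $F$. Throughout we assume the *open set condition*, that some feasible set exists.

Define $D$ by $\sum_i r_i^D=1$, and put
$$\alpha=d-D,\qquad p_i=r_i^D,\qquad \ell_i=-\ln r_i,\qquad \eta=\sum_ip_i\ell_i .$$
Let $\lambda$ be Lebesgue measure and $A_\varepsilon=\{x:d(x,A)\le\varepsilon\}$. For a Borel set $E$ put
$$m_E(\varepsilon)=\varepsilon^{-\alpha}\lambda(F_\varepsilon\cap E).$$
The *Minkowski content* and *average Minkowski content* of $F$ relative to $E$ are
$$\mathcal M(F,E)=\lim_{\varepsilon\to0}m_E(\varepsilon),\qquad
\widetilde{\mathcal M}(F,E)=\lim_{T\to\infty}\frac1T\int_0^Tm_E(e^{-t})\,dt,$$
when these limits exist. We omit $E$ when $E=\mathbb R^d$. If the first limit exists, the second exists and equals it.

The main result of [W15] is the following.

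**Theorem 1 (Winter).** *Let $D<d$. There is a strong feasible set $O$ such that, with $\Gamma=O\setminus\mathbf SO$,*
$$\widetilde{\mathcal M}(F)=\frac1\eta\int_0^\infty\varepsilon^{D-d-1}\lambda(F_\varepsilon\cap\Gamma)\,d\varepsilon. \tag{1}$$
*This number is positive and finite. It equals $\mathcal M(F)$ whenever $\mathcal M(F)$ exists.*

### Previous work

Gatzouras [G] proved that $\widetilde{\mathcal M}(F)$ exists, and that $\mathcal M(F)$ exists in the nonlattice case. This extended results of Lapidus [Lap] and Falconer [Fa] on the line. Generator formulas under extra geometric hypotheses appeared in [DKORU, K11, LPW].

Winter's proof of the general formula rests on three substantial earlier results:

1. The feasibility of the *central open set* of Bandt, Hung and Rao [BHR], which builds on Schief's theorem [S] that strong feasible sets exist. Pearse observed that this set satisfies the projection condition of Section 3.
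2. The estimate $\lambda\big(F_\varepsilon\cap((\mathbf SO)^c)_\varepsilon\big)\le c\,\varepsilon^{\alpha+\gamma}$ with $\gamma>0$, from [W08, Corollary 5.6.3].
3. The renewal theorem, whose hypothesis is verified using that estimate.

The renewal theorem is applied to a truncated equation, and a further calculation converts its output into (1). The later treatments that I know, [KPW] and [K15], also use renewal theorems and take their geometric input from [W15].

### What is new

The contribution is the proof in Section 2. It cites nothing beyond basic integration theory, and it replaces the three ingredients as follows.

1. The open set is the orbit of one ball, chosen by Schief's maximality idea. A single inequality gives both feasibility and the projection condition, so the central open set is unnecessary.
2. Only a qualitative boundary estimate is needed. It follows from an inequality $b\le(1-p)b$ for an upper limit $b$.
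3. The scaling equation is not truncated, and its source term is nonnegative. Integrating it twice gives the existence of the average and formula (1) together. There is no lattice/nonlattice distinction, and no decay or continuity of the source term to check.

Sections 3 and 4 prove the companion theorems on Minkowski contents and are not needed for Theorem 1. The results of [W15] on fractal curvatures are not treated here.

## 2. Proof of Theorem 1

For a word $w=w_1\cdots w_n$, possibly empty, write $S_w=S_{w_1}\circ\dots\circ S_{w_n}$, $r_w=r_{w_1}\cdots r_{w_n}$ and $p_w=r_w^D$. Let $r_*=\min_ir_i$. Since $(S_wF)_\varepsilon=S_w(F_{\varepsilon/r_w})$, we have
$$\varepsilon^{-\alpha}\lambda\big((S_wF)_\varepsilon\cap S_wE\big)=p_w\,m_E(\varepsilon/r_w). \tag{2}$$
For every feasible $O$, the set $\Gamma=O\setminus \mathbf SO$ has volume
$$\lambda(\Gamma)=\Big(1-\sum_ir_i^d\Big)\lambda(O). \tag{3}$$
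In particular $D\le d$.

### The open set

**Lemma 1.** *There is a strong feasible set $O$ such that*
$$d(x,F)=d(x,S_iF)\qquad\text{for all $i$ and all }x\in S_iO. \tag{P}$$

*Proof.* Let $U$ be feasible. For $0<t<1$, let $W(t)$ consist of the words $w$ such that $r_w\le t$ and $r_v>t$ for every proper prefix $v$ of $w$. No word of $W(t)$ is a prefix of another, so the sets $S_wU$, $w\in W(t)$, are disjoint. Also, $S_jF$ is the union of the sets $S_wF$ over those $w\in W(t)$ that begin with $j$.

For an open ball $B$ with centre in $F$ and radius $t<1$, put
$$\mathcal N(B)=\{w\in W(t):S_wF\cap B\ne\emptyset\}.$$
The disjoint sets $S_wU$, $w\in\mathcal N(B)$, each have volume at least $(r_*t)^d\lambda(U)$. They lie within distance $(1+\operatorname{diam}(F\cup U))\,t$ of the centre of $B$. Hence $\#\mathcal N(B)$ is bounded over all such balls. Fix a ball $B=B(y,t)$ that maximizes it.

For every word $u$, the set $\mathcal N(S_uB)$ contains $\{uw:w\in\mathcal N(B)\}$. By maximality, it contains nothing else. So if $u$ begins with $i$, the ball $S_uB$ misses $S_jF$ for every $j\ne i$, while its centre lies in $S_iF$. The concentric open ball of half the radius therefore lies in
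$$V_i=\{x:\ d(x,S_iF)<d(x,S_jF)\text{ for all }j\ne i\}.$$

Let $O=\bigcup_uS_uB(y,t/2)$, the union over all words. It is open and bounded, contains $y\in F$, and satisfies $S_iO\subset O\cap V_i$. The sets $V_i$ are disjoint, and $d(x,F)=d(x,S_iF)$ on $V_i$. ∎

The volume count is Hutchinson's [H]. Maximizing the number of neighbours is Schief's idea [S], following Bandt and Graf [BG].

### The complement is negligible

**Lemma 2.** *The function $m$ is bounded on $(0,1]$. If $O$ is a strong feasible set, then $m_{O^c}(\varepsilon)\to0$ as $\varepsilon\to0$.*

*Proof.* Since $F_\varepsilon=\bigcup_i(S_iF)_\varepsilon$, equation (2) gives
$$m(\varepsilon)\le\sum_ip_i\,m(\varepsilon/r_i)\le\max_im(\varepsilon/r_i).$$
Iterate until the argument first exceeds $1$. This shows $\sup_{(0,1]}m\le\sup_{(1,1/r_*]}m<\infty$.

Thus $b=\limsup_{\varepsilon\to0}m_{O^c}(\varepsilon)$ is finite. As $O$ is open and meets $F$, there is a word $u$, of some length $n\geq1$, with $S_uF\subset O$. For small $\varepsilon$ we then have $(S_uF)_\varepsilon\subset O$. Since $O^c\subset S_w(O^c)$ for every word $w$, it follows that
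$$F_\varepsilon\cap O^c\subset\bigcup_{|w|=n,\ w\ne u}\big((S_wF)_\varepsilon\cap S_w(O^c)\big).$$
Apply (2) and take upper limits. Since $\sum_{|w|=n}p_w=1$, we obtain $b\le(1-p_u)\,b$. Hence $b=0$. ∎

Discarding a word $u$ with $S_uF\subset O$ is also the idea behind the quantitative estimates in [Lal, G, W08].

### Averaging

**Lemma 3.** *Let $\alpha>0$. Let $f,z:\mathbb R\to[0,\infty)$ be measurable functions such that, for all $t\in\mathbb R$, we have $f(t)\le Ce^{\alpha t}$ and*
$$f(t)=z(t)+\sum_ip_if(t-\ell_i). \tag{4}$$
*Put $I=\int_{\mathbb R}z\in[0,\infty]$. Then $\frac1T\int_0^Tf\to I/\eta$ as $T\to\infty$.*

*Proof.* Put $A(T)=\int_{-\infty}^Tf$ and $Z(T)=\int_{-\infty}^Tz$. Both are at most $Ce^{\alpha T}/\alpha$. Integrating (4) gives
$$Z(T)=\sum_ip_i\big(A(T)-A(T-\ell_i)\big). \tag{5}$$
Integrating again gives $\int_{-\infty}^TZ=\sum_ip_i\int_{T-\ell_i}^TA$. Since $A$ is nondecreasing, with $L=\max_i\ell_i$ we get
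$$\int_{-\infty}^TZ\ \le\ \eta A(T)\ \le\ \int_{-\infty}^{T+L}Z .$$
Divide by $T$. Since $Z(T)\to I$, both outer terms tend to $I$. ∎

Identity (5) is the classical integrated form of the renewal equation; compare [Fe, Chapter XI].

### Conclusion

Take $O$ from Lemma 1. It is the disjoint union of $\Gamma,S_1O,\dots,S_NO$. By (P), $F_\varepsilon\cap S_iO=(S_iF)_\varepsilon\cap S_iO$. So (2) gives
$$m_O(\varepsilon)=m_\Gamma(\varepsilon)+\sum_ip_i\,m_O(\varepsilon/r_i)\qquad\text{for all }\varepsilon>0. \tag{6}$$
This is (4) for $f(t)=m_O(e^{-t})$ and $z(t)=m_\Gamma(e^{-t})$, with $C=\lambda(O)$. Lemma 3 yields
$$\widetilde{\mathcal M}(F,O)=\frac1\eta\int_0^\infty m_\Gamma(\varepsilon)\,\frac{d\varepsilon}\varepsilon,$$
which is the right side of (1). By Lemma 2, this number is finite and equals $\widetilde{\mathcal M}(F)$. It is positive because $\lambda(\Gamma)>0$ by (3), and $\Gamma\subset F_\varepsilon$ for large $\varepsilon$. If $\mathcal M(F)$ exists, it equals $\widetilde{\mathcal M}(F)$. This proves Theorem 1. ∎

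## 3. Which open sets work

Let $\pi_F$ be the nearest-point map onto $F$, defined where the nearest point is unique. Winter's *projection condition* is
$$S_iO\subset\overline{\pi_F^{-1}(S_iF)}\qquad(i=1,\dots,N). \tag{PC}$$
Write $G=O\setminus\mathbf S\overline O$ for the open generator.

**Theorem 2 (Winter).** *Let $O$ be any strong feasible set, and allow $D=d$.*

1. *$\mathcal M(F,O^c)=0$ and $\widetilde{\mathcal M}(F)=\widetilde{\mathcal M}(F,O)$. If either of $\mathcal M(F)$ and $\mathcal M(F,O)$ exists, both do and they agree.*
2. *Formula (1) holds if and only if $D<d$ and (PC) holds.*
3. *If $\lambda(\partial G)=0$, part 2 remains true with $G$ in place of $\Gamma$.*

*Proof.* Part 1 follows from Lemma 2, once the average is known to exist. We obtain its existence in both cases below.

First, (PC) is equivalent to (P), because
$$\overline{\pi_F^{-1}(S_iF)}=\{x:d(x,F)=d(x,S_iF)\}.$$
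Indeed, the right side is closed and contains $\pi_F^{-1}(S_iF)$. Conversely, suppose $y\in S_iF$ is a nearest point of $F$ to $x$. By strict convexity of Euclidean balls, $y$ is the unique nearest point of $F$ to $x+s(y-x)$ for every $0<s\le1$. Now let $s\to0$.

*Part 2 when $D<d$.* Without (P), the right side of (6) acquires the nonnegative term
$$\varepsilon^{-\alpha}\sum_i\lambda\{x\in S_iO:\ d(x,F)\le\varepsilon<d(x,S_iF)\}.$$
Include this term in $z$. Lemmas 2 and 3 and Tonelli's theorem give
$$\eta\,\widetilde{\mathcal M}(F)=\int_0^\infty m_\Gamma(\varepsilon)\frac{d\varepsilon}{\varepsilon}
+\sum_i\int_{S_iO}\int_{d(x,F)}^{d(x,S_iF)}\varepsilon^{-\alpha-1}\,d\varepsilon\,dx .$$
The left side is finite by Lemma 2. Thus (1) holds exactly when $d(x,F)=d(x,S_iF)$ almost everywhere on each $S_iO$. These functions are continuous and $S_iO$ is open, so this is (P).

*Part 2 when $D=d$.* By (3), the right side of (1) is zero. On the other hand, $\mathbf S^nO$ has volume $\lambda(O)$, and for each $\varepsilon>0$ it lies in $F_\varepsilon$ once $n$ is large. So the monotone limit $\mathcal M(F)=\lim_{\varepsilon\to0}\lambda(F_\varepsilon)$ is at least $\lambda(O)>0$, and (1) fails.

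*Part 3.* Every feasible set satisfies $\overline O\subset\overline G\cup\mathbf S\overline O$. With (3), this gives
$$\lambda(\overline G)\ge\Big(1-\sum_ir_i^d\Big)\lambda(\overline O)\ge\lambda(\Gamma). \tag{7}$$
Since $G\subset\Gamma$, the two sets differ by a null set when $\lambda(\partial G)=0$. ∎

## 4. Nonlattice limits and tilings

The system is *nonlattice* if $\ell_1,\dots,\ell_N$ generate a dense subgroup of $\mathbb R$. In this case the averages can be removed by the following special case of the renewal theorem, which we prove directly. The plan is that of [Fe, Chapter XI]. The use of squared increments is familiar from proofs of the Choquet–Deny theorem; compare [SZ].

**Lemma 4.** *In Lemma 3, suppose also that the system is nonlattice, that $I<\infty$, and that $e^{-\alpha t}f(t)$ is nonincreasing. Then $f(t)\to I/\eta$ as $t\to\infty$.*

*Proof.* Monotonicity and (5) give $p_1\ell_1e^{-\alpha\ell_1}f(T)\le Z(T)\le I$. So $f$ is bounded. By (4),
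$$\sum_ip_i\big(f(t)-f(t-\ell_i)\big)^2=2f(t)z(t)+\sum_ip_i\big(f(t-\ell_i)^2-f(t)^2\big).$$
The integral of the last sum over $(-\infty,T]$ is $-\sum_ip_i\int_{T-\ell_i}^Tf^2\le0$. As $fz$ is integrable, it follows that $f-f(\cdot-\ell_i)\in L^2(\mathbb R)$ for each $i$.

Fix $\delta>0$ and put $f_\delta(t)=\delta^{-1}\int_t^{t+\delta}f$. This function is bounded and Lipschitz. Hence
$$H=\{s\in\mathbb R:\ f_\delta(t)-f_\delta(t-s)\to0\text{ as }t\to\infty\}$$
is a closed subgroup of $\mathbb R$. It contains each $\ell_i$, by the $L^2$ bound and the Cauchy–Schwarz inequality. So $H=\mathbb R$.

Average (5) over $T\in[t,t+\delta]$. Dominated convergence gives
$$\frac1\delta\int_t^{t+\delta}Z=\sum_ip_i\int_0^{\ell_i}f_\delta(t-s)\,ds=\eta f_\delta(t)+o(1).$$
Thus $f_\delta(t)\to I/\eta$. Finally, monotonicity gives
$$e^{-\alpha\delta}f_\delta(t)\le f(t)\le e^{\alpha\delta}f_\delta(t-\delta).$$
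Let $t\to\infty$ and then $\delta\to0$. ∎

For a bounded open set $U$, write $V(U,\varepsilon)=\lambda\{x\in U:d(x,\partial U)\le\varepsilon\}$.

**Theorem 3.** *Let $D<d$.*

1. *(Gatzouras.) If the system is nonlattice, then $\mathcal M(F)$ exists.*
2. *(Winter.) Let $O$ be any feasible set, and let $\Omega=\bigcup_wS_wG$ be the union of its tiles. Then*
$$\lim_{T\to\infty}\frac1T\int_0^Te^{\alpha t}V(\Omega,e^{-t})\,dt=\frac1\eta\int_0^\infty\varepsilon^{D-d-1}V(G,\varepsilon)\,d\varepsilon\ \in(0,\infty]. \tag{8}$$
*If this value is finite and the system is nonlattice, it is also the limit of $\varepsilon^{-\alpha}V(\Omega,\varepsilon)$ as $\varepsilon\to0$.*

Winter assumes in part 2 that $V(G,\varepsilon)\le c\,\varepsilon^{\alpha+\gamma}$ for some $\gamma>0$ and all small $\varepsilon$. This makes (8) finite, but the identity holds without it.

*Proof.* For part 1, apply Lemma 4 to (6), and then use Lemma 2.

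For part 2, note that $\Omega\subset O$. Hence $\Omega$ is the disjoint union of the open sets $G,S_1\Omega,\dots,S_N\Omega$. A ball contained in $\Omega$ is connected, so it lies in one of these pieces. Thus the distance from a point of $\Omega$ to $\partial\Omega$ equals its distance to the boundary of its own piece. It follows that
$$V(\Omega,\varepsilon)=V(G,\varepsilon)+\sum_ir_i^d\,V(\Omega,\varepsilon/r_i).$$
Apply Lemmas 3 and 4 to $f(t)=e^{\alpha t}V(\Omega,e^{-t})$ and $z(t)=e^{\alpha t}V(G,e^{-t})$. The value is positive because the open set $G$ is nonempty, by (7) and (3). ∎

Winter also expresses (8) as $\eta^{-1}\int_0^g\varepsilon^{D-d-1}h(\varepsilon)\,d\varepsilon$, where $g$ is the inradius of $G$ and
$$h(\varepsilon)=V(\Omega,\varepsilon)-\sum_i\mathbf 1_{(0,r_ig]}(\varepsilon)\,V(S_i\Omega,\varepsilon)\ge0.$$
This form follows by applying Lemma 3 to $f\cdot\mathbf 1_{[-\ln g,\infty)}$. That function has the same limiting average as $f$, and its source term is $e^{\alpha t}h(e^{-t})\mathbf 1_{[-\ln g,\infty)}(t)$.
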